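\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\nc}{{\rm {\bf L}}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\bB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\hH}{{\mathcal H}}
\newcommand{\lL}{{\mathcal L}}
\newcommand{\oO}{{\mathcal O}}
\newcommand{\pP}{{\mathcal P}}
\newcommand{\uU}{{\mathcal U}}
\newcommand{\xX}{{\mathcal X}}
\newcommand{\zZ}{{\mathcal Z}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

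\begin{document}
\title[Generalized associahedra and stable polynomials]
{$h$-vectors of generalized associahedra, stable polynomials and $e$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Athanasiadis, Brady, McCammond and Watt, the $h$-polynomial of the cluster complex of a finite root system is the two-variable case of the symmetric function $F_W$ which enumerates chains of noncrossing partitions by rank. It is shown that, for every finite real reflection group $W$, the function $F_W$ is stable in any number of variables and is a nonnegative integer combination of elementary symmetric functions. In particular, all generalized cluster complexes have real-rooted $h$-polynomials. The proof uses a map from the orbit space of $W$ to the Hilbert scheme of points in the plane, together with a deformation argument for hyperbolic polynomials.
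\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Fix a finite root system $\Phi$ of rank $n$, not necessarily crystallographic, and let $W$ be its reflection group. The cluster complex $\Delta(\Phi)$ of S.~Fomin and A.~Zelevinsky \cite{FZ} is the boundary complex of a simplicial generalized associahedron. The lattice $\nc_W$ of noncrossing partitions is the interval between the identity and a Coxeter element $c$, in the order on $W$ defined by the reflection length $\ell$. These objects are related by the following theorem, which was given a case-free proof by C.A.~Athanasiadis, T.~Brady, J.~McCammond and C.~Watt.

\begin{theorem} {\rm (\cite[Theorem 1.1]{ABMW})}
For $0 \le i \le n$, the lattice $\nc_W$ has exactly $h_i(\Delta(\Phi))$ elements of rank $i$.
\label{thm:old}
\end{theorem}

The rank numbers are a small part of the flag $f$-vector of $\nc_W$. Given nonnegative integers $k_1,\dots,k_r$ with sum $n$, let $N(k_1,\dots,k_r)$ be the number of factorizations $c = w_1 \cdots w_r$ with $\ell(w_i) = k_i$, or equivalently of multichains in $\nc_W$ with these rank jumps. The polynomials
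\[ F_W(x_1,\dots,x_r) = \sum N(k_1,\dots,k_r)\, x_1^{k_1} \cdots x_r^{k_r} \]
are symmetric and define the \emph{flag symmetric function} $F_W$. Writing $h(\Delta;t) = \sum_i h_i(\Delta) t^i$, Theorem \ref{thm:old} is the case $m=1$ of the identity
\begin{equation}
h(\Delta^m(\Phi);t) = F_W(1, \underbrace{t,\dots,t}_{m})
\label{eq:fuss}
\end{equation}
for the generalized cluster complexes $\Delta^m(\Phi)$ of \cite{FR}; see \cite{Ar, Tz}.

Two further properties of the polynomial in Theorem \ref{thm:old} are known. It has only real zeros, by a case by case verification \cite[Section 5]{RW}. It is also $\gamma$-positive, which means that $F_W(x_1,x_2)$ is a polynomial in $x_1+x_2$ and $x_1x_2$ with nonnegative coefficients; see \cite{Ath, Go, Mu}. Our main result extends both properties from the $h$-vector to the whole flag $f$-vector. A polynomial is called \emph{stable} if it does not vanish when all its variables have positive imaginary part. We write $e_\lambda$ for the elementary symmetric functions and $\Delta_+(\Phi)$ for the positive part of $\Delta(\Phi)$.

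\begin{theorem}
Let $\Phi$ be any finite root system, of rank $n$ and with reflection group $W$.
\begin{enumerate}
\itemsep=0pt
\item[(i)] The polynomial $F_W(x_1,\dots,x_r)$ is stable for every $r \ge 1$. In particular, $h(\Delta^m(\Phi);t)$ has only real zeros for every $m \ge 1$.
\item[(ii)] We have $F_W = \sum_{\lambda \vdash n} n_\lambda e_\lambda$ with nonnegative integers $n_\lambda$. These integers satisfy
\[ h(\Delta(\Phi);t) = \sum_k n_{(2^k,1^{n-2k})}\, t^k (1+t)^{n-2k}, \]
and $h_{n-k}(\Delta_+(\Phi))$ is the sum of the $n_\lambda$ over all $\lambda$ with $k$ parts.
\end{enumerate}
\label{thm0}
\end{theorem}

In types $A$ and $B$ the function $F_W$ was described by R.~Stanley \cite{St}, who identified it in type $A$ with the sign twist of the character of $\fS_n$ on parking functions; see also \cite{He}. The numbers $N(k_1,\dots,k_r)$ were found in type $D$ in \cite{AR}, and in the exceptional types they are determined by the computations of C.~Krattenthaler (see \cite{Kr}). For the classical types, Theorem \ref{thm0} is not hard to deduce from these formulas. Real-rootedness is also known for the chain polynomial of $\nc_W$, another polynomial in one variable which is determined by $F_W$ \cite{ADK}; see \cite{GLYZ} for related recent work. We have not found either of the two positivity statements of Theorem \ref{thm0} in the literature for general $W$.

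We obtain the $n_\lambda$ as intersection multiplicities, by an argument which is the same for all types. It combines D.~Bessis' description of factorizations of $c$ as points of the orbit space of $W$ \cite{Be} with M.~Haiman's theorem on the isospectral Hilbert scheme \cite{Ha}. The same construction supplies the closed formulas for $F_W$ which we need for part (i). The proof is not case-free. The classification enters part (ii) through Lemma \ref{lem:two}, and it enters part (i) also in Section \ref{stab}, where $E_6$ and $E_8$ are the difficult cases. We do not obtain a combinatorial interpretation of the $n_\lambda$.

\medskip
The paper is organized as follows. Section \ref{pre} states the results which we quote. Section \ref{algebra} establishes two properties of the algebra of vector fields on the orbit space. They are used in Section \ref{module} to construct a permutation representation of $\fS_n$ which determines $F_W$. Stability is proved in Section \ref{stab}, and the proof of Theorem \ref{thm0} is completed in Section \ref{hvec}.

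\section{Preliminaries}
\label{pre}

Until Section \ref{hvec} the group $W$ is irreducible, of rank $n \ge 2$. Its degrees are $d_1 \le \cdots \le d_n = h$, and the numbers $h-d_i$ are its \emph{codegrees}.

\subsection{Symmetric functions.}
\label{sym}

We follow \cite{Ma}. In particular $\omega$ is the standard involution and $\ch$ is the Frobenius characteristic. For a real number $s$, the function $f[sX]$ is obtained from $f$ by multiplying each power sum by $s$, so that
\[ \sum_k e_k[sX]\, v^k = \prod_i (1+x_iv)^s . \]

Let $Z_w(m)$ be the number of length-additive factorizations of $w \in \nc_W$ into $m$ factors. This is the zeta polynomial of $[1,w]$. It is a product of factors $((m-1)h'+d')/d'$, where $h'$ and $d'$ are Coxeter numbers and degrees of irreducible parabolic subgroups \cite[Section 3.5]{Ar}. The identity
\begin{equation}
F_W[sX] = \sum_{w_1 w_2 \cdots = c} \ \prod_i Z_{w_i}(s)\, x_i^{\ell(w_i)},
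\label{eq:zeta}
\end{equation}
with the sum over length-additive factorizations, holds for positive integers $s$ and hence for all $s$. Thus every monomial of degree $n$ has positive coefficient in $F_W[sX]$ when $s \ge 1$.

For $\mu \vdash n$, the transformed Macdonald polynomial, its integral form and the Jack polynomial are related by
\begin{equation}
\widetilde H_\mu(X;q,t) = t^{n(\mu)} J_\mu\Bigl[\frac{X}{1-t^{-1}};q,t^{-1}\Bigr], \qquad
J_\mu^{(\theta)} = \lim_{t \to 1} \frac{J_\mu(X;t^\theta,t)}{(1-t)^n}.
\label{eq:mac}
\end{equation}
The limit is usually stated for $\theta > 0$. It holds for all real $\theta$, since the coefficients of $J_\mu$ are polynomials in $q,t$ and those of $J_\mu^{(\theta)}$ are polynomials in $\theta$. By the formula of N.~Jing and T.~J\'ozefiak \cite{JJ}, up to a factor which is a polynomial in $\theta$, the function $J^{(\theta)}_{(a,b)}$ is equal to $\omega \sum_{j=0}^b \kappa_j\, (e_{a+j}e_{b-j})[X/\theta]$. Here $\kappa_0 = 1$ and
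\begin{equation}
\kappa_j = \frac{(\rho)_j\, (a-b+1)_{j-1}\, (a-b+2j)}{j!\, (a-b+1-\rho)_j} \qquad (j \ge 1),
\label{eq:kappa}
\end{equation}
where $\rho = -1/\theta$ and $(z)_j = z(z+1)\cdots(z+j-1)$.

\subsection{Stable polynomials.}
\label{stable}

The class of polynomials which are stable or zero is closed under products, limits of bounded degree, partial derivatives, identification of variables and substitution of real numbers for variables \cite{Wa}. We write $\one = (1,\dots,1)$. The following facts are standard.

\begin{lemma}
Let $f \in \RR[x_1,\dots,x_r]$ be homogeneous of degree $n$.
\begin{enumerate}
\itemsep=0pt
\item[(i)] If $f$ has positive coefficients and $f(x+t\one)$ has only real zeros in $t$ for all $x \in \RR^r$, then $f$ is stable.
\item[(ii)] If $f$ is stable, then the nonzero coefficients of the lowest nonzero homogeneous component of its Taylor expansion at a real point have a common sign.
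\item[(iii)] If $f$ is stable and $\nu > n-1$, then replacing each $x_i^k/k!$ by $\binom{\nu}{k} x_i^k$ in $f$ gives a stable polynomial.
\item[(iv)] The polynomial $e_{k-1}e_1 + \kappa e_k$ is stable for $\kappa \ge 0$ and $2 \le k \le r+1$.
\end{enumerate}
\label{lem:stable}
\end{lemma}
\begin{proof}
Part (i) is part of G{\aa}rding's theory of hyperbolic polynomials \cite{Ga}. The component in (ii) is a limit of stable polynomials, and the coefficients of a homogeneous stable polynomial have a common phase \cite[Theorem 6.1]{COSW}. Part (iii) follows from the symbol criterion of \cite{BB}, because the Laguerre polynomial $L_n^{(\nu-n)}$ has only positive zeros. Finally, $e_{k-1}$ and $e_k + x_0e_{k-1}$ are stable, so $e_k/e_{k-1}$ has nonnegative imaginary part when all $x_i$ have positive imaginary part. This gives (iv).
\end{proof}

\subsection{The orbit space.}
\label{orbit}

Let $R = \CC[f_1,\dots,f_n]$ be the ring of invariants of $W$ acting on $\CC^n$, with $\deg f_i = d_i$, and let $M = \operatorname{Spec} R$. Let $T$ be the $R$-module of vector fields on $M$. It has basis $\partial_i = \partial/\partial f_i$, and we grade it by $\deg \partial_i = h-d_i$. The Euler field $E = \sum_i (d_i/h) f_i \partial_i$ has degree $h$ and does not depend on the choice of the $f_i$. We use the following part of the Frobenius structure on $M$.

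\begin{theorem} {\rm (\cite{Du, Sa})}
The module $T$ carries the structure of a commutative and associative graded $R$-algebra such that the ideal $ET$ consists of the images of the $W$-invariant polynomial vector fields on $\CC^n$. For a suitable choice of the $f_i$, the unit is $\partial_n$ and the structure constants do not involve $f_n$. \qed
\label{thm:frob}
\end{theorem}

For $p \in M$ we denote by $E(p)$ the operator of multiplication by $E$ on the fiber of $T$ at $p$. Its determinant is the discriminant of $W$, and translating $f_n$ by $z$ replaces $E(p)$ by $E(p)+z$. Hence, up to sign and translation, the map sending $p$ to the spectrum of $E(p)$ is the Lyashko--Looijenga map. In these terms the results of Bessis read as follows.

\begin{theorem} {\rm (\cite[Sections 5 and 7]{Be}; see also \cite{Do})}
\begin{enumerate}
\itemsep=0pt
\item[(i)] If $p$ is the orbit of $v \in \CC^n$, then the algebraic multiplicity of $0$ as an eigenvalue of $E(p)$ is the rank of the stabilizer $W_v$.
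\item[(ii)] Let $z_1,\dots,z_r$ be distinct and let $k_1+\cdots+k_r = n$. There are exactly $N(k_1,\dots,k_r)$ points $p \in M$ such that each $z_i$ is an eigenvalue of $E(p)$ of algebraic multiplicity $k_i$. \qed
\end{enumerate}
\label{thm:LL}
\end{theorem}

\subsection{The Hilbert scheme.}
\label{hilb}

Let $\hH$ be the Hilbert scheme of subschemes of length $n$ in the plane with coordinates $\xi,\eta$. It is smooth of dimension $2n$. For a partition $\lambda \vdash n$ with $k$ parts, the subschemes whose local lengths are the parts of $\lambda$ form an irreducible stratum $\hH_\lambda$ of dimension $n+k$, in which the curvilinear subschemes are dense \cite{Br}. Let $\xX$ be the reduced scheme of tuples $(I,Q_1,\dots,Q_n)$, where $I \in \hH$ and $Q_1,\dots,Q_n$ is a list of the points of $I$ with their multiplicities. Let $\pP$ be the direct image of $\oO_\xX$ on $\hH$. The group $\fS_n$ acts on it, and we let $\Alt = \sum_\sigma \operatorname{sgn}(\sigma)\sigma$.

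\begin{theorem} {\rm (\cite[Section 3]{Ha}, \cite{Ha2})}
\begin{enumerate}
\itemsep=0pt
\item[(i)] The variety $\xX$ is Cohen--Macaulay and $\pP$ is locally free of rank $n!$.
\item[(ii)] Evaluation at $Q_n$ identifies the tautological bundle, with fibers $\CC[\xi,\eta]/I$, with the $\fS_{n-1}$-invariants of $\pP$.
\item[(iii)] The map $(s,s') \mapsto \Alt(ss')$ is a perfect pairing on $\pP$, with values in the line bundle $\Alt \pP$.
\item[(iv)] The fiber of $\pP$ at the monomial ideal with standard monomials $\xi^j\eta^i$, $j < \mu_{i+1}$, has bigraded Frobenius characteristic $\widetilde H_\mu(X;q,t)$, where $q$ and $t$ record the degrees in $\xi$ and $\eta$. \qed
\end{enumerate}
\label{thm:haiman}
\end{theorem}

\section{The algebra of vector fields}
\label{algebra}

The \emph{content} $\cont(t)$ of an element $t$ of a free module is the ideal generated by its coordinates. Given $p \in M$, a hat denotes completion at $p$. The algebra $\widehat T$ is a product of factors $\varepsilon_z \widehat T$, with one idempotent $\varepsilon_z$ for each eigenvalue $z$ of $E(p)$.

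\begin{lemma}
The sum of the ideals $\cont(\varepsilon_z(E-z))$ is the maximal ideal of $\widehat R$. In particular $E(p)$ is diagonalizable, and it is nilpotent only for $p=0$.
\label{lem:content}
\end{lemma}
\begin{proof}
Consider one eigenvalue $z$, of multiplicity $k$. After translating $f_n$ we may assume that $z=0$. If $p$ is the orbit of $v$, then $W_v$ has rank $k$ by Theorem \ref{thm:LL} (i). Formal coordinates at $p$ are given by basic invariants $g_1,\dots,g_k$ of $W_v$ on its moved space, together with $n-k$ linear coordinates on its fixed space. By Theorem \ref{thm:frob}, the module $E\widehat T$ consists of the formal $W_v$-invariant fields at $v$. It is therefore spanned by the gradients of the $g_i$ and the last $n-k$ coordinate fields, so that $\widehat T/E\widehat T$ is presented by the $k \times k$ matrix $(\nabla g_i \cdot \nabla g_j)$. The entries of this matrix lie in the ideal $(g_1,\dots,g_k)$. They generate it, since the Euler field of the moved space is invariant.

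Multiplication by $E$ on $\varepsilon_0\widehat T$ is another $k \times k$ presentation of the same module, and its entries generate $\cont(\varepsilon_0E)$. Comparing Fitting ideals gives $\cont(\varepsilon_0E) = (g_1,\dots,g_k)$. Thus $\varepsilon_0E$ vanishes at $p$, and its content defines a smooth germ. The tangent space of this germ is the image of $E(p)$, which is the sum of the other generalized eigenspaces. As $z$ varies, these tangent spaces have zero intersection. This proves the first assertion and the diagonalizability. If $E(p)$ is nilpotent, then the field $E$ vanishes at $p$ and so $p=0$.
\end{proof}

We attach to $W$ a partition $Y=(a,b)$ of $n$ and positive integers $\alpha,\beta$ as follows.
\[
\begin{array}{c|ccccccc}
 & A_n, B_n, H_3, I_2(h) & D_n & F_4 & H_4 & E_6 & E_7 & E_8 \\ \hline
Y & (n,0) & (n-1,1) & (2,2) & (2,2) & (3,3) & (5,2) & (4,4) \\
\alpha & d_2-2 & 2 & 4 & 10 & 3 & 4 & 6 \\
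\beta & 1 & n-2 & 6 & 18 & 4 & 6 & 10
\end{array}
\]
In each case the codegrees are the numbers $j\alpha$ for $0 \le j < a$ and $j\alpha+\beta$ for $0 \le j < b$. These parameters are familiar from the numerology of exponents; see \cite{BS}. Let $T_0$ be the fiber of $T$ at the origin.

\begin{lemma}
There are elements $\xi,\eta \in T$ of degrees $\alpha,\beta$ such that $\xi^a = 0$ in $T_0$ and the monomials $\xi^j$ $(j<a)$ and $\xi^j\eta$ $(j<b)$ form a basis of $T_0$.
\label{lem:two}
\end{lemma}
\begin{proof}
Choose any system of basic invariants. Let $f$ be one of degree $d = h-\alpha$ and let $\xi = \partial/\partial f$. Since $a\alpha$ is not a codegree, $\xi^a=0$ in $T_0$. Let $T'$ be the restriction of $T$ to the $f$-axis. It is free over $\CC[f]$, and $T'/fT' = T_0$. Since $E = (d/h)f\xi$ in $T'$, Lemma \ref{lem:content} shows that $\xi$ is not nilpotent in $T'$. We also note that a nonzero element of $T'$ of degree $k<2d$ remains nonzero in $T_0$, unless $k-d$ is a codegree.

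If $b=0$, we put $\eta=0$. Outside type $D_n$ the codegrees are distinct, so it suffices to show that the monomials are nonzero in $T_0$. This is clear for $n=2$. In types $A_n$ and $H_3$ it follows from the remark just made, since $\xi^{n-1}$ has degree $h-2 = d+\alpha-2$ and $\alpha-2$ is not a codegree.

In types $B_n$ $(n \ge 3)$ and $D_n$ take the elementary symmetric functions of the squares of the coordinates as invariants, the last one being replaced by its square root in type $D_n$. Then the $f$-axis lies in the discriminant, so $\xi$ is not invertible at any nonzero point of it. Hence $\xi^{a-1}$, which has degree $d$, is not a nonzero scalar multiple of $f$, and it is nonzero in $T_0$. In type $D_n$ we choose $\eta$ so as to complete the powers of $\xi$ to a homogeneous basis.

In the remaining types let $\eta$ be the coordinate field of degree $\beta$. If $a=b$, then $a\alpha=d$, so $\xi^a$ is a nonzero scalar multiple of $f$ in $T'$. Therefore $\xi^{a-1}\eta \ne 0$ in $T'$. This element has degree $d+\alpha-2$, so it is nonzero in $T_0$, and so are its divisors. In type $E_7$ we have $d=14$, and $\xi^4 \ne 0$ in $T_0$ as before. The element $\xi^5$ has degree $20$, so it is a scalar multiple of $f\eta$ in $T'$. From $\xi^6 \ne 0$ we get $\xi\eta \ne 0$ in $T'$, and hence in $T_0$.
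\end{proof}

\section{A permutation representation}
\label{module}

By Lemma \ref{lem:two} and Nakayama's lemma, $\xi$ and $\eta$ generate the $R$-algebra $T$. They define a morphism $\psi\colon M \to \hH$ under which the tautological bundle pulls back to $T$. Let $\bB$ be the algebra of sections of $\psi^*\pP$. It is graded, free of rank $n!$ over $R$ and acted on by $\fS_n$. Evaluation at $Q_j$ gives homomorphisms $\pi_j\colon T \to \bB$. We set
\[ u_j = \pi_j(E), \qquad \aA = \bB/(u_1,\dots,u_n). \]
The values of $u_1,\dots,u_n$ at a point above $p$ are the eigenvalues of $E(p)$. By Lemma \ref{lem:content}, the $u_j$ form a homogeneous system of parameters of the Cohen--Macaulay algebra $\bB$. Hence they form a regular sequence and
\begin{equation}
\bB \cong \CC[u_1,\dots,u_n] \otimes \aA
\label{eq:free}
\end{equation}
as graded $\fS_n$-equivariant $\CC[u_1,\dots,u_n]$-modules.

\begin{proposition}
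We have $F_W = \omega \ch \aA$.
\label{prop:char}
\end{proposition}
\begin{proof}
Fix a map $\iota\colon \{1,\dots,n\} \to \{1,\dots,r\}$ with fibers of sizes $k_1,\dots,k_r > 0$, and let $G$ be its stabilizer in $\fS_n$. We must show that the sign character of $G$ occurs $N(k_1,\dots,k_r)$ times in $\aA$. Choose distinct $z_1,\dots,z_r$. By (\ref{eq:free}), the $G$-module $\aA$ is isomorphic to the quotient of $\bB$ by the elements $u_j - z_{\iota(j)}$. This quotient is supported on the points of Theorem \ref{thm:LL} (ii). It suffices to show that its localization at each such point $p$ contains the sign character once.

For each map $\iota'$ let $\varepsilon_{\iota'} = \prod_j \pi_j(\varepsilon_{z_{\iota'(j)}})$. These are orthogonal idempotents of $\widehat\bB$ with sum $1$, and they vanish unless $\iota'$ is in the $\fS_n$-orbit of $\iota$. So $\widehat\bB$ is induced from the $G$-module $\cC = \varepsilon_\iota\widehat\bB$, and the localization in question is $\cC/\sum_j y_j\cC$, where $y_j = \varepsilon_\iota(u_j - z_{\iota(j)})$. Let $\Alt_G$ be the alternating sum over $G$. By Theorem \ref{thm:haiman} (iii), the module $\Alt_G\cC$ is free of rank one and the pairing $\Alt_G(ss')$ on $\cC$ is perfect. Hence $\Alt_G(y_j\cC) = \cont(y_j)\Alt_G\cC$, and the multiplicity of the sign character is the dimension of $\widehat R/\sum_j \cont(y_j)$.

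Let $z = z_{\iota(j)}$ and $t = \varepsilon_z(E-z)$, so that $y_j = \varepsilon_\iota\pi_j(t)$. The nonzero components $\varepsilon_{\iota'}\pi_j(t)$ of $\pi_j(t)$ are translates of $y_j$ under the stabilizer of $j$. Moreover $\pi_j$ is a split injection, by Theorem \ref{thm:haiman} (ii). Therefore $\cont(y_j) = \cont(\pi_j(t)) = \cont(t)$, and Lemma \ref{lem:content} shows that the multiplicity is one.
\end{proof}

The next proof uses the components of the locus of subschemes supported on a curve. Their relation to symmetric functions was discovered by I.~Grojnowski and H.~Nakajima; see \cite[Chapter 9]{Na}.

\begin{theorem}
The $\fS_n$-module $\aA$ is a direct sum of permutation modules $\CC[\fS_n/\fS_\lambda]$, where the $\fS_\lambda$ are Young subgroups. Consequently $F_W$ is a nonnegative integer combination of the $e_\lambda$.
\label{thm:epos}
\end{theorem}
\begin{proof}
Write $E$ as a polynomial $U$ in $\xi,\eta$ with coefficients in $R$. Let $\uU$ be the space of polynomials in $\CC[\xi,\eta]$ of degree at most $\max(2n, \deg_{\xi,\eta} U)$. Specializing the coefficients of $U$ extends $\psi$ to a morphism $\Psi\colon M \to \uU \times \hH$. Let $\zZ \subseteq \uU \times \xX$ be the subscheme defined by $g(Q_1) = \cdots = g(Q_n) = 0$, where $g \in \uU$, and let $\gG$ be the direct image of $\oO_\zZ$ on $\uU \times \hH$.

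The support of $\gG$ consists of the pairs $(g,I)$ such that $g$ vanishes at the points of $I$. If $\lambda$ has $k$ parts, this imposes $k$ independent linear conditions on $g$ for each $I \in \hH_\lambda$. So the support has one irreducible component $\lL_\lambda$ for each $\lambda$, and all of them have codimension $n$. Since $\xX$ is Cohen--Macaulay, the Koszul complex of the $g(Q_j)$ on $\pP$ is a locally free resolution of $\gG$. Its pullback by $\Psi$ is the Koszul complex of the $u_j$ on $\bB$, which is a resolution of $\aA$. By Lemma \ref{lem:content}, the origin is the only point of $M$ mapped into the support of $\gG$.

For coherent sheaves $\gG'$ with support in that of $\gG$, the number
\[ \chi(\gG') = \sum_i (-1)^i \dim \operatorname{Tor}_i^{\oO_{\uU \times \hH}}(\gG', \oO_M) \]
is additive and nonnegative, and it vanishes if the support of $\gG'$ has codimension greater than $n$. This follows from \cite[Chapter V]{Se}, applied to the graph of $\Psi$. Apply it to the isotypic components of $\gG$. In the representation ring of $\fS_n$ we obtain
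\[ [\aA] = \sum_\lambda \chi(\oO_{\lL_\lambda})\, [V_\lambda], \]
where the multiplicities in $V_\lambda$ are the lengths of the corresponding multiplicity sheaves of $\gG$ at the generic point of $\lL_\lambda$.

It remains to identify $V_\lambda$. At a general point $(g,I)$ of $\lL_\lambda$, each local component of $I$ is curvilinear and transversal to the curve $g=0$, which is smooth there. Near a component of length $k$ choose analytic coordinates $(g,g')$. The nearby subschemes have equations $\prod_{j=1}^k (g-t_j) = 0$ and $g' = \sum_{j<k} t'_j g^j$. Taken over all components, the $t_j$ and $t'_j$ are local coordinates on $\xX$, and $g(Q_j) = t_j$. Hence $\zZ$ is smooth above $(g,I)$. So $\zZ$ is generically reduced, and $V_\lambda$ is the permutation module on the points of $\xX$ above $I$. This is $\CC[\fS_n/\fS_\lambda]$, whose characteristic is $\omega e_\lambda$.
\end{proof}

We also record the closed formulas which the next section requires.

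\begin{proposition}
Let $\nu = h/\alpha$ and $\rho = \beta/\alpha$, and let $\kappa_j$ be as in {\rm (\ref{eq:kappa})}. Then $F_W$ is a nonzero scalar multiple of $\sum_{j=0}^b \kappa_j\, (e_{a+j}e_{b-j})[\nu X]$.
\label{prop:formula}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:two}, the initial ideal of $\psi(0)$ in the lexicographic order with $\eta > \xi$ is the monomial ideal of shape $Y$. The degeneration to it passes through ideals which are homogeneous for the weights $\alpha,\beta$, and the graded character of the fiber of $\pP$ is constant along such a family. By Theorem \ref{thm:haiman} (iv) and (\ref{eq:free}), the graded characteristic of $\aA$ is therefore
\[ \widetilde H_Y[(1-q^h)X;\, q^\alpha,q^\beta] \, \Big/ \, \prod_i (1-q^{d_i}). \]
By (\ref{eq:mac}), its limit as $q \to 1$ is a multiple of $J_Y^{(\theta)}[-(h/\beta)X]$ with $\theta = -\alpha/\beta$. No denominator in (\ref{eq:kappa}) vanishes for the values in our table, so the result follows from the Jing--J\'ozefiak formula and Proposition \ref{prop:char}.
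\end{proof}

The scalar is determined by $F_W(1)=1$. For example, in type $E_8$ we find
\[ F_W = \tfrac{1}{25}\,(220e_8 + 110e_7e_1 + 40e_6e_2 + 5e_5e_3 - e_4^2)[5X]. \]
In two variables this gives the known rank numbers $1, 120, 1540, 6120, 9518,\dots$

\section{Stability}
\label{stab}

\begin{proposition}
The polynomial $F_W(x_1,\dots,x_r)$ is stable in types $A_n$, $B_n$, $D_n$, $H_3$, $I_2(h)$ and $E_7$.
\label{prop:easy}
\end{proposition}
\begin{proof}
We use Proposition \ref{prop:formula}. If $b=0$, then $F_W$ is a multiple of $e_n[\nu X]$ with $\nu > n-1$, and we apply Lemma \ref{lem:stable} (iii) to $e_1^n$. In type $D_n$ it is a multiple of $e_{n-1}e_1 + (n-2)e_n$ with each variable repeated $n-1$ times, and Lemma \ref{lem:stable} (iv) applies.

In type $E_7$ it is a multiple of $(e_5e_2 + 3e_6e_1 + 6e_7)[9X/2]$, and hence of the sum of $((k-l)^2-1)(e_ke_l)[9X/2]$ over $k+l=7$. Let $G(v) = \prod_i(1+x_iv)^{9/2}$ and $D = v\,d/dv$. This sum is the coefficient of $v^7$ in
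\[ G^2\,(2D^2\log G - 1) = \prod_i (1+x_iv)^9 \, \Bigl( \sum_i \frac{9x_iv}{(1+x_iv)^2} - 1 \Bigr). \]
Since $9\binom{7}{k-1} = \binom{9}{k}k(9-k)/8$, the number $N(k_1,\dots,k_r)$ is proportional to
\[ \Bigl(55 - \sum_i k_i^2\Bigr)\prod_i \binom{9}{k_i} = \Bigl(6 + 2\sum_{i<j}k_ik_j\Bigr)\prod_i \binom{9}{k_i}. \]
Thus, up to a scalar, $F_W$ arises from $e_1^5(e_1^2+14e_2)$ by the operation of Lemma \ref{lem:stable} (iii) with $\nu=9$. That polynomial is stable by Lemma \ref{lem:stable} (iv).
\end{proof}

In the rest of this section $W$ has type $F_4$, $H_4$, $E_6$ or $E_8$. Then $Y=(a,a)$, $\nu=a+1$ and
\[ (a,\rho) = (2,\tfrac32),\quad (2,\tfrac95),\quad (3,\tfrac43),\quad (4,\tfrac53), \]
respectively. Let $q_j = q_{-j} = (\rho)_j/(1-\rho)_j$ for $j \ge 0$. For real $s \ge a+1$ we set
\[ \Lambda_s(x_1,\dots,x_r) = \sum_{j=-a}^a q_j\,(e_{a+j}e_{a-j})[sX]. \]
By Proposition \ref{prop:formula}, this is a nonzero multiple of $F_W[sX/\nu]$. By (\ref{eq:zeta}), all monomials of degree $n$ occur in it, with the same sign. We will decrease $s$ from infinity to $a+1$ and show that the real zeros of $\Lambda_s(x+t\one)$ never collide.

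\subsection{A linear functional}
\label{functional}

Fix distinct nonzero reals $y_1,\dots,y_k$ and reals $s_1,\dots,s_k \ge a+1$. Let
\[ G(v) = \prod_i (1+y_iv)^{s_i} = \sum_j G_jv^j, \qquad P_m = \sum_i s_iy_i^m . \]
For a power series $f(v,w)$ and $l \ge 0$ let
\[ \la f \ra_l = \sum_{j=-l}^{l} q_j\,[v^{l+j}w^{l-j}]\ f(v,w)\,G(v)\,G(w). \]
This is unchanged when $v$ and $w$ are exchanged in $f$, and $\la vwf \ra_l = \la f \ra_{l-1}$. The next lemma is an algebraic form of the integration by parts used for Selberg integrals by K.~Aomoto \cite{Ao}.

\begin{lemma}
For every $f$ we have
\[ \Bigl\la v\frac{\partial f}{\partial v} + \Bigl(\sum_i \frac{s_iy_iv}{1+y_iv} - l\Bigr) f \Bigr\ra_l
= \frac{\rho}{2}\,\Bigl\la (v+w)\,\frac{f(v,w)-f(w,v)}{v-w} \Bigr\ra_l . \]
\label{lem:parts}
\end{lemma}
\begin{proof}
After absorbing $G(v)G(w)$ into $f$, we may assume that $G=1$ and $f = v^{l+j}w^{l-j}$. Both sides are odd in $j$. For $j \ge 1$ the claim is
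\[ jq_j = \tfrac{\rho}{2}\,(q_j + 2q_{j-1} + \cdots + 2q_{1-j} + q_{-j}), \]
which follows by induction from $(j+1-\rho)q_{j+1} = (j+\rho)q_j$.
\end{proof}

\begin{lemma}
If $a \ge 3$, $k=2$ and $y_1y_2<0$, then $\la 1 \ra_a$ and $\la v \ra_a$ do not both vanish.
\label{lem:k2}
\end{lemma}
\begin{proof}
Let $S_l = \la 1 \ra_l$, $S'_l = \la v \ra_l$ and $\Theta_l = (l-\rho)(S'_l)^2 - lS_lS_{l-1}$. We show that $\Theta_l>0$ for $2 \le l \le a$. Put
\[ e = y_1+y_2,\qquad d = y_1y_2,\qquad \mu = P_1+(1-l)e,\qquad \kappa = P_0+2-l-\rho. \]
Lemma \ref{lem:parts}, applied to $f = (1+ev+dv^2)w^i$ for $i=0,1,2$, gives
\begin{eqnarray*}
lS_l &=& (\mu-\rho e)S'_l + \kappa d\,\la v^2 \ra_l - \rho d\,S_{l-1}, \\
(l-\rho)S'_l &=& \mu S_{l-1} + \kappa d\,S'_{l-1}, \\
(l-\rho)\la v^2 \ra_l &=& \rho S_{l-1} + (\mu+\rho e)S'_{l-1} + (\kappa+\rho)d\,S_{l-2}.
\end{eqnarray*}
Substituting, and using $eP_1 = P_2+P_0d$, we obtain
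\begin{eqnarray*}
(l-\rho)\Theta_l &=& \kappa d^2\bigl(\kappa (S'_{l-1})^2 - (\kappa+\rho)S_{l-1}S_{l-2}\bigr) \\
&& +\ \rho\bigl(P_2-(l-1)(y_1^2+y_2^2)\bigr)S_{l-1}^2 .
\end{eqnarray*}
The second term is nonnegative. If $l \ge 3$ and $\Theta_{l-1}>0$, then the first term is positive, since $\kappa+\rho \ge l-1$ implies $(\kappa+\rho)(l-1-\rho) \le \kappa(l-1)$.

It remains to treat $l=2$. We have $S_0=1$, $S'_1 = P_1/(1-\rho)$ and $S_1 = \tau/(1-\rho)$, where $\tau = P_1^2-\rho P_2$. The last display becomes
\[ \rho^{-1}(1-\rho)^2(2-\rho)\,\Theta_2 = \kappa^2d^2P_2 + \kappa(P_0-1)d^2\tau + (P_2-y_1^2-y_2^2)\tau^2 . \]
This is positive if $\tau \ge 0$, so let $\tau<0$. Since $s_i \ge 4$, we have $e^2 \le y_1^2+y_2^2 \le P_2/4$. Hence
\[ |P_0d| = |eP_1-P_2| \le (1+\sqrt{\rho}/2)P_2 < \sqrt3\,P_2 . \]
The discriminant of the above quadratic in $\tau$ is at most $\kappa^2d^2(P_0^2d^2-3P_2^2)$, which is negative. So $\Theta_2>0$.
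\end{proof}

From now on we write $\la f \ra$ for $\la f \ra_a$. Consider the polynomial
\[ \varphi(z) = \Bigl\la \frac{v}{1+zv} \Bigr\ra = \sum_{m=1}^{2a} (-z)^{m-1}\la v^m \ra , \]
of degree $2a-1$. Let $b_j = q_{a-j}/q_a$. Since $\la v^{2a-m} \ra = q_a\sum_j b_jG_jG_{m-j}$, the complex zeros $\zeta$ of $\varphi$ satisfy
\[ \prod_\zeta (1+\zeta v) \equiv G(v)\sum_j b_jG_jv^j \pmod{v^{2a}}. \]
Therefore
\begin{equation}
\sum_\zeta \zeta^m = P_m + \widetilde P_m \qquad (1 \le m < 2a),
\label{eq:power}
\end{equation}
where the $\widetilde P_m$ are the power sums which correspond, by Newton's identities, to the elementary symmetric functions $b_jG_j$. In particular $\widetilde P_2 = b_2P_2+(b_1^2-b_2)P_1^2$. The pairs $(b_1,b_2)$ are $(\frac15,-\frac1{15})$, $(\frac1{14},-\frac2{63})$, $(\frac12,\frac17)$ and $(\frac12,\frac2{11})$, so in all four types
\begin{equation}
\sum_\zeta \zeta^2 \ge \tfrac{14}{15}P_2 .
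\label{eq:square}
\end{equation}
Type $E_8$ requires one more estimate.

\begin{lemma}
Let $a=4$, $k=3$ and $y_1<0<y_2 \le y_0 \le y_3$. Then $\varphi(z)$ is not divisible by $z(z-y_0)(z-y_1)(z-y_2)(z-y_3)$.
\label{lem:k3}
\end{lemma}
\begin{proof}
Rescale so that $P_2=1$, and write $p=P_1$. Since $s_i \ge 5$, we have $y_1^2+y_2^2+y_3^2 \le 1/5$, $|P_3| \le 1/\sqrt5$ and $P_4 \le 1/5$. From $(b_1,\dots,b_4) = (\frac12,\frac2{11},\frac1{44},-\frac1{110})$ we compute
\[ \widetilde P_1 = \frac p2, \qquad \widetilde P_2 = \frac{8+3p^2}{44}, \qquad \widetilde P_3 = \frac{9p+2P_3}{88}, \]
\[ \widetilde P_4 = \frac{204+252p^2-27p^4+264pP_3-88P_4}{9680}. \]
Suppose the statement is false. By (\ref{eq:power}), the two remaining zeros have power sums
\[ \sigma_m = \sum_{i=1}^3 (s_i-1)y_i^m - y_0^m + \widetilde P_m \qquad (1 \le m \le 4). \]
Let $\lambda = \sigma_1/2$ and $u = \sigma_1^2/\sigma_2$. For any two numbers one has
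\begin{equation}
\sigma_4 = \bigl(1-\tfrac12(u-1)^2\bigr)\sigma_2^2, \qquad
\sigma_4-2\lambda\sigma_3+\lambda^2\sigma_2 = -\tfrac14(u-2)\sigma_2^2 .
\label{eq:tworoots}
\end{equation}

We first locate $u$. Using $|p|/\sqrt5 \le 1/5+p^2/4$, we find
\[ \sigma_2 \ge \tfrac{43}{55}+\tfrac{3}{44}p^2, \qquad \sigma_4 \le 0.227+0.033p^2 < \tfrac38\sigma_2^2 . \]
By (\ref{eq:tworoots}), $(u-1)^2>5/4$. As $u \ge 0$, this gives $u>2.1$, and then $\lambda^2 = u\sigma_2/4$ gives $|\lambda|>0.64$. Since $y_2+2y_3 \le 1$ by the Cauchy--Schwarz inequality,
\[ |\tfrac32p-2\lambda| = |y_0+y_1+y_2+y_3| \le 1 . \]
Hence $0<p/\lambda \le 19/8$, and $\sigma_1^2 \le (1+\frac32|p|)^2 \le (\frac{55}{43}+33)\sigma_2$. Thus
\begin{equation}
2.1<u<35 .
\label{eq:u}
\end{equation}

Next we bound $K = \sigma_4-2\lambda\sigma_3+\lambda^2\sigma_2+\lambda^4/16$ from below. Let $\delta_i = y_i-\lambda$. If $\lambda>0$, then $0<y_0<\lambda$ and $y_0^2\delta_0^2 \le \lambda^4/16$. If $\lambda<0$, then $y_0^2\delta_0^2 \le y_3^2\delta_3^2$. In both cases
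\[ K \ge \tfrac35\sum_{i=1}^3 s_iy_i^2\delta_i^2 + \widetilde P_4-2\lambda\widetilde P_3+\lambda^2\widetilde P_2 . \]
Expanding $P_3$ and $P_4$ in terms of the $\delta_i$ turns this into
\begin{eqnarray*}
9680K &\ge& 204+252p^2-1716\lambda p+1232\lambda^2+660\lambda^2p^2-27p^4 \\
&& +\ 88\sum_{i=1}^3 s_iy_i^2\bigl(65\delta_i^2+(3p-7\lambda)\delta_i\bigr).
\end{eqnarray*}
The second line is at least $-88(3p-7\lambda)^2/260 \ge -17\lambda^2$. Moreover $27p^4 \le 153\lambda^2p^2$ and $252p^2+1215\lambda^2 \ge 1106\lambda p$. Therefore
\[ 9680K \ge 204-610\lambda p+507(\lambda p)^2 > 0 . \]
On the other hand, (\ref{eq:tworoots}) gives $256K = (u^2-64u+128)\sigma_2^2$, which is negative by (\ref{eq:u}). This is a contradiction.
\end{proof}

\subsection{The deformation}
\label{deform}

\begin{proposition}
If $s \ge a+1$ and $\Lambda_s$ is stable, then $\Lambda_s$ and its gradient have no common zero in $\RR^r$ other than the origin.
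\label{prop:smooth}
\end{proposition}
\begin{proof}
Suppose there is such a zero. Let $y_1<\cdots<y_k$ be its distinct nonzero coordinates and let $s_i$ be $s$ times the number of occurrences of $y_i$. Since all coefficients of $\Lambda_s$ have the same strict sign, $y_1<0<y_k$. As a function of $y_1,\dots,y_k$, the polynomial $\la 1 \ra$ arises from $\Lambda_s$ by identifying some variables and setting others to zero. So it is stable, and it vanishes with its gradient at our point.

Let $v_i = v/(1+y_iv)$ and $w_i = w/(1+y_iw)$. Since $\partial\la 1 \ra/\partial y_i = 2s_i\la v_i \ra$, we have $\varphi(y_i) = \la v_i \ra = 0$. Lemma \ref{lem:parts} with $f=v$ reads
\[ (P_0+1-a-\rho)\la v \ra = \sum_i s_i\la v_i \ra, \]
so $\varphi(0) = \la v \ra = 0$ as well. For $j \ne i$ we have $v_iv_j = (v_i-v_j)/(y_j-y_i)$, whence $\la v_iv_j \ra = 0$. Lemma \ref{lem:parts} with $f=v_i$ therefore reduces to $(s_i-1)\la v_i^2 \ra = -\rho\la v_iw_i \ra$. It follows that
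\[ \varphi'(y_i) = -\la v_i^2 \ra = \frac{\rho}{s_i-1}\la v_iw_i \ra \]
and
\[ \frac{\partial^2\la 1 \ra}{\partial y_i^2} = 2s_i(s_i-1)\la v_i^2 \ra + 2s_i^2\la v_iw_i \ra = 2s_i(s_i-\rho)\la v_iw_i \ra . \]
By Lemma \ref{lem:stable} (ii), the numbers $\varphi'(y_i)$ are all nonnegative or all nonpositive. Thus the polynomial $\varphi(z)/\prod_i(z-y_i)$ weakly alternates in sign at $y_1,\dots,y_k$. It is therefore divisible by $\prod_{i<k}(z-z_i)$ for some $z_i \in [y_i,y_{i+1}]$, as one sees by perturbing it so that the alternation is strict. Comparing degrees gives $2 \le k \le a$.

If $k=a$, then the $y_i$ and $z_i$ are all the zeros of $\varphi$. Assign to each $z_i$ an endpoint of $[y_i,y_{i+1}]$ of largest absolute value. This assignment is injective, so
\[ \sum_\zeta \zeta^2 \le 2\sum_i y_i^2 \le \tfrac23P_2, \]
contrary to (\ref{eq:square}). The case $2=k<a$ is excluded by Lemma \ref{lem:k2}. In the remaining case $k=3$ and $a=4$. After changing all signs if necessary, we have $y_2>0$, and Lemma \ref{lem:k3} with $y_0=z_2$ gives a contradiction.
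\end{proof}

\begin{theorem}
The polynomial $\Lambda_s$ is stable for all $s \ge a+1$. In particular, $F_W(x_1,\dots,x_r)$ is stable in types $F_4$, $H_4$, $E_6$ and $E_8$.
\label{thm:hard}
\end{theorem}
\begin{proof}
We may assume that $r \ge 2$. Let $\Sigma$ be the sphere in $\RR^r$ defined by $\sum x_i=0$ and $\sum x_i^2=1$. Let $\Omega$ be the set of $s \ge a+1$ such that $\Lambda_s(x+t\one)$ has $n$ distinct real zeros in $t$ for every $x \in \Sigma$. Since $\Sigma$ is compact, $\Omega$ is open in $[a+1,\infty)$.

Let $s$ lie in the closure of $\Omega$. Then $\Lambda_s(x+t\one)$ has only real zeros for all $x \in \Sigma$, and by homogeneity for all $x \in \RR^r$. So $\Lambda_s$ is stable by Lemma \ref{lem:stable} (i). At a multiple zero the sum of the partial derivatives of $\Lambda_s$ would vanish, and then each of them would vanish by Lemma \ref{lem:stable} (ii). This contradicts Proposition \ref{prop:smooth}. Hence $\Omega$ is closed, and it remains to show that it is nonempty.

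For $x \in \Sigma$, evaluate $\Lambda_s$ at $y = x/\sqrt{s}+t\one/(rs)$. As $s \to \infty$, the series $\prod_i(1+y_iv)^s$ converges coefficientwise to $\exp(tv-v^2/2)$, uniformly in $x$. So $\Lambda_s(y)$ converges to a polynomial in $t$ of degree $n$. Up to a scalar it is
\[ 4t^4-20t^2+7 \quad\text{for } F_4, \qquad 25t^4-140t^2+61 \quad\text{for } H_4 \]
and, in terms of $\tau = 3t^2$,
\[ \tau^3-30\tau^2+165\tau-100 \quad\text{for } E_6, \]
\[ \tau^4-56\tau^3+798\tau^2-2912\tau+1309 \quad\text{for } E_8. \]
Each has $n$ distinct real zeros in $t$. For the first two this is immediate. For the last two, the signs alternate at $\tau = 0,1,10,\infty$ and at $\tau = 0,1,10,20,\infty$, respectively. Thus $\Omega$ contains all large $s$.
\end{proof}

\section{$h$-vectors}
\label{hvec}

\noindent
\emph{Proof of Theorem \ref{thm0}.} The function $F_W$ is the product of the corresponding functions of the irreducible components of $W$, and it equals $e_1$ in rank one. So it is stable by Proposition \ref{prop:easy} and Theorem \ref{thm:hard}, and the $n_\lambda$ are nonnegative integers by Theorem \ref{thm:epos}. By (\ref{eq:fuss}), the real polynomial $h(\Delta^m(\Phi);t)$ is stable, so its zeros are real.

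At $(x_1,x_2) = (1,t)$ we have $e_1=1+t$, $e_2=t$ and $e_k=0$ for $k \ge 3$. Together with Theorem \ref{thm:old}, this gives the formula for $h(\Delta(\Phi);t)$.

Finally, consider the specialization $\sum_k e_kv^k = (1+xv)(1+yv)^m$. It sends $F_W$ to
\[ \sum_{w \in \nc_W} Z_w(m)\,y^{\ell(w)}x^{n-\ell(w)} \]
for all positive integers $m$, and hence for $m=-1$. The value $Z_w(-1)$ is the M\"obius number of $[1,w]$. By \cite{ABW}, the sum of $(-1)^kZ_w(-1)$ over the elements $w$ of rank $k$ is the number $f_{k-1}$ of faces of $\Delta_+(\Phi)$ with $k$ vertices. For $m=-1$, $x=t-1$ and $y=-1$, every $e_k$ with $k \ge 1$ specializes to $t$. Hence, if $k(\lambda)$ denotes the number of parts of $\lambda$,
\[ \sum_\lambda n_\lambda t^{k(\lambda)} = \sum_k f_{k-1}(t-1)^{n-k} = \sum_i h_i(\Delta_+(\Phi))\,t^{n-i}. \]
This completes the proof. \qed

\medskip
For instance, in type $F_4$ we have
\[ F_W = e_1^4+20e_2e_1^2+9e_2^2+26e_3e_1+10e_4 . \]
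From this one reads off $h(\Delta(\Phi);t) = (1+t)^4+20t(1+t)^2+9t^2$ and $h(\Delta_+(\Phi);t) = 1+20t+35t^2+10t^3$.

Stability is preserved by taking the coefficient of a monomial in some of the variables. So real-rootedness also holds for the rank of one element of a chain when the other ranks are prescribed.

\begin{corollary}
Let $k_3,\dots,k_r$ be nonnegative integers with sum $n-l$, where $l \ge 0$. Then the polynomial $\sum_{k=0}^l N(k,l-k,k_3,\dots,k_r)\,t^k$ has only real zeros. \qed
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Ao} K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. {\bf 18} (1987), 545--549.

\bibitem{Ar} D.~Armstrong, \emph{Generalized noncrossing partitions and combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. {\bf 202} (2009), no.~949.

\bibitem{Ath} C.A.~Athanasiadis, \emph{Gamma-positivity in combinatorics and geometry}, S\'em. Lothar. Combin. {\bf 77} (2018), Art. B77i.

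\bibitem{ABMW} C.A.~Athanasiadis, T.~Brady, J.~McCammond and C.~Watt, \emph{$h$-vectors of generalized associahedra and noncrossing partitions}, Int. Math. Res. Not. 2006; arXiv:math/0602293.

\bibitem{ABW} C.A.~Athanasiadis, T.~Brady and C.~Watt, \emph{Shellability of noncrossing partition lattices}, Proc. Amer. Math. Soc. {\bf 135} (2007), 939--949.

\bibitem{ADK} C.A.~Athanasiadis, T.~Douvropoulos and K.~Kalampogia-Evangelinou, \emph{Two classes of posets with real-rooted chain polynomials}, Electron. J. Combin. {\bf 31} (2024).

\bibitem{AR} C.A.~Athanasiadis and V.~Reiner, \emph{Noncrossing partitions for the group $D_n$}, SIAM J. Discrete Math. {\bf 18} (2004), 397--417.

\bibitem{Be} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. {\bf 181} (2015), 809--904.

\bibitem{BB} J.~Borcea and P.~Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability}, Invent. Math. {\bf 177} (2009), 541--569.

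\bibitem{Br} J.~Brian\c{c}on, \emph{Description de ${\rm Hilb}^n\CC\{x,y\}$}, Invent. Math. {\bf 41} (1977), 45--89.

\bibitem{BS} J.M.~Burns and R.~Suter, \emph{Power sums of Coxeter exponents}, Adv. Math. {\bf 231} (2012), 1291--1307.

\bibitem{COSW} Y.-B.~Choe, J.G.~Oxley, A.D.~Sokal and D.G.~Wagner, \emph{Homogeneous multivariate polynomials with the half-plane property}, Adv. in Appl. Math. {\bf 32} (2004), 88--187.

\bibitem{Do} T.~Douvropoulos, \emph{Lyashko--Looijenga morphisms and primitive factorizations of Coxeter elements}, arXiv:1808.10395.

\bibitem{Du} B.~Dubrovin, \emph{Differential geometry of the space of orbits of a Coxeter group}, Surv. Differ. Geom. {\bf 4} (1998), 181--211.

\bibitem{FR} S.~Fomin and N.~Reading, \emph{Generalized cluster complexes and Coxeter combinatorics}, Int. Math. Res. Not. 2005, 2709--2757.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{$Y$-systems and generalized associahedra}, Ann. of Math. {\bf 158} (2003), 977--1018.

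\bibitem{GLYZ} A.L.L.~Gao, X.-B.~Liu, A.L.B.~Yang and J.J.Y.~Zhao, \emph{Lascoux series, parking functions and noncrossing partitions}, arXiv:2608.15100.

\bibitem{Ga} L.~G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. {\bf 8} (1959), 957--965.

\bibitem{Go} M.A.~Gorsky, \emph{Subword complexes and 2-truncated cubes}, Russian Math. Surveys {\bf 69} (2014).

\bibitem{Ha} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. {\bf 14} (2001), 941--1006.

\bibitem{Ha2} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. {\bf 149} (2002), 371--407.

\bibitem{He} P.~Hersh, \emph{Deformation of chains via a local symmetric group action}, Electron. J. Combin. {\bf 6} (1999), R27.

\bibitem{JJ} N.~Jing and T.~J\'ozefiak, \emph{A formula for two-row Macdonald functions}, Duke Math. J. {\bf 67} (1992), 377--385.

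\bibitem{Kr} C.~Krattenthaler, \emph{The $M$-triangle of generalised non-crossing partitions for the types $E_7$ and $E_8$}, S\'em. Lothar. Combin. {\bf 54} (2006).

\bibitem{Ma} I.G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Mu} H.~M\"uhle, \emph{Symmetric decompositions and the strong Sperner property for noncrossing partition lattices}, J. Algebraic Combin. {\bf 45} (2017), 745--775.

\bibitem{Na} H.~Nakajima, \emph{Lectures on Hilbert Schemes of Points on Surfaces}, American Mathematical Society, 1999.

\bibitem{RW} V.~Reiner and V.~Welker, \emph{On the Charney--Davis and Neggers--Stanley conjectures}, J. Combin. Theory Ser. A {\bf 109} (2005), 247--280.

\bibitem{Sa} K.~Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. Res. Inst. Math. Sci. {\bf 29} (1993), 535--579.

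\bibitem{Se} J.-P.~Serre, \emph{Local Algebra}, Springer, 2000.

\bibitem{St} R.P.~Stanley, \emph{Parking functions and noncrossing partitions}, Electron. J. Combin. {\bf 4} (1997), no.~2, R20.

\bibitem{Tz} E.~Tzanaki, \emph{Faces of generalized cluster complexes and noncrossing partitions}, SIAM J. Discrete Math. {\bf 22} (2008), 15--30.

\bibitem{Wa} D.G.~Wagner, \emph{Multivariate stable polynomials: theory and applications}, Bull. Amer. Math. Soc. {\bf 48} (2011), 53--84.

\end{thebibliography}

\end{document}
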